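\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{tw}{\textsc{Theorem}}[section]
\newtheorem{wn}[tw]{\textsc{Corollary}}
\newtheorem{lem}[tw]{\textsc{Lemma}}
\theoremstyle{definition}
\newtheorem{df}[tw]{\textsc{Definition}}
\numberwithin{equation}{section}

\begin{document}

\title{L\^e numbers and Newton diagram: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eyral, Oleksik and R\'o\.zycki expressed the L\^e numbers of a Newton non-degenerate germ $f$ with a $d$-dimensional critical locus through volumes of simplices lying under the Newton diagram of $f+z_1^{\alpha_1}+\cdots+z_d^{\alpha_d}$. We give a short proof of their theorem. Apart from the standard rules for intersection numbers, it uses only Kouchnirenko's formula for convenient functions. The exponents are perturbed slightly instead of being sent to infinity, and the formulas follow from the minimum principle for harmonic functions.
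\end{abstract}

\maketitle

\section{Introduction}

A.~G.~Kouchnirenko \cite{K} showed that the Milnor number of a convenient, Newton non-degenerate germ $f\colon(\cc^n,0)\to(\cc,0)$ is an alternating sum of volumes determined by its Newton diagram. When the critical locus of $f$ has dimension $d\geq1$, the place of the Milnor number is taken by the L\^e numbers $\lambda^0,\ldots,\lambda^d$ of D.~B.~Massey \cite{M}. Kouchnirenko's formula was extended to them by C.~Eyral, G.~Oleksik and A.~R\'o\.zycki \cite[Theorem 4.1]{EOR}. One triangulates the Newton diagram of $f+z_1^{\alpha_1}+\cdots+z_d^{\alpha_d}$, where the $\alpha_i$ exceed certain explicit bounds, and sorts the simplices according to the new vertices they contain (see Theorem \ref{mt}). The purpose of this note is to simplify the proof.

The argument in \cite{EOR}, which is the only one known to us, compares a Milnor number and a Newton number as polynomials in exponents $0\ll\alpha_1\ll\alpha_2\ll\cdots$. Besides Kouchnirenko's theorem, it relies on the Iomdine-L\^e-Massey formula \cite[Theorem 4.5]{M} and on several results of S.~Brzostowski and G.~Oleksik \cite{BO} about non-convenient functions, among them a combinatorial criterion for a singularity to be isolated. It also needs a lemma excluding pure powers of $z_1,\ldots,z_d$ from $f$, a vanishing lemma for polynomials, and an extension of the triangulations to a larger diagram.

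We keep the given exponents, complete them to $\alpha=(\alpha_1,\ldots,\alpha_n)$, and look at $f+\sum u_iz_i^{t_i}$ for \emph{rational $t$ close to $\alpha$}. Its Newton number is a polynomial $P(t)$ of degree at most one in each variable. For suitable $u_i$, its Milnor number is at most
\[
L(t):=\sum_{k=0}^d\lambda^k\,(t_1-1)\cdots(t_k-1),
\]
with equality at $t=\alpha$. So $L-P$ is a harmonic polynomial with local minimum $0$, and therefore $L=P$. The theorem is the part of degree at most one of this identity.

Of the ingredients listed above, only Kouchnirenko's theorem is quoted. The absence of pure powers is read off from the top coefficient of $L=P$, and triangulations enter only in the last step. Working at the given exponents also has the advantage of covering the whole range allowed by the theorem. The face structure of the diagram can change within that range (see Section \ref{sect-ex}), so an argument with very large exponents needs a further step to reach all of it.

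The idea of comparing coefficients of polynomials in the exponents comes from \cite{EOR}. The Iomdine-L\^e-Massey formula had been combined with Kouchnirenko's theorem earlier by Eyral and M.~A.~S.~Ruas \cite{ER}. Our Lemma \ref{lem-polar} is the computation behind that formula, carried out with rational exponents; for integer exponents, a version with inequalities appears in \cite[Section 3]{M2}. The non-degeneracy step in Lemma \ref{lem-newton} is a variant of \cite[Lemma 3.7]{BO}. All of these steps are proved below.

Sections \ref{sect-ln} and \ref{sect-nd} contain the definitions. The theorem and its main corollary are stated in Sections \ref{sect-mt} and \ref{sect-cor}, and Section \ref{sect-ex} treats an example. The proofs occupy Sections \ref{sect-proof} and \ref{sect-pcor}.

\section{L\^e numbers}\label{sect-ln}

Coordinates $z=(z_1,\ldots,z_n)$ are fixed, and $\partial_i:=\partial/\partial z_i$. Functions, analytic sets and cycles are germs at $0$.

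Let $X$ be an effective $k$-cycle with support $|X|$. If $|X|\cap V(h_1,\ldots,h_k)\subseteq\{0\}$, we write $(X;h_1,\ldots,h_k)$ for the intersection number at $0$ of $X$ with the hypersurfaces $V(h_i)$. We use the usual rules (see \cite{F}). This number is additive in $X$, is symmetric in the $h_i$, and depends only on their restrictions to $|X|$. It turns a product in any one entry into a sum, and it can be computed by cutting with one hypersurface at a time. For a curve $X=\sum m_\eta[\eta]$ with branches $\eta$, one has $(X;h)=\sum m_\eta\ord_\eta h$.

\subsection{L\^e cycles and L\^e numbers}
The material here is from \cite[Chapter 1]{M}. Let $f\colon(\cc^n,0)\to(\cc,0)$ be a non-zero germ whose critical locus $\Sigma f$ has dimension $d$. The \emph{polar variety} $\Gamma^k=\Gamma^k_{f,z}$ is obtained from the scheme $V(\partial_{k+1}f,\ldots,\partial_nf)$ by discarding the components, embedded or not, that lie in $\Sigma f$. Thus $\Gamma^0=\emptyset$ and $\Gamma^n=\cc^n$. For $0\leq k<n$, the \emph{L\^e cycle}
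\[
\Lambda^k:=[\Gamma^{k+1}\cap V(\partial_{k+1}f)]-[\Gamma^k]
\]
is the part of $[\Gamma^{k+1}\cap V(\partial_{k+1}f)]$ lying in $\Sigma f$. The \emph{L\^e number}
\[
\lambda^k=\lambda^k_{f,z}(0):=(\Lambda^k;z_1,\ldots,z_k)
\]
is said to be \emph{defined} when $|\Lambda^k|\cap V(z_1,\ldots,z_k)\subseteq\{0\}$. For $k>d$ we have $\Lambda^k=0$ and $\lambda^k=0$.

Suppose that all L\^e numbers are defined. Then $\dim\Lambda^k\leq k$, and induction on $k$ gives $\dim\Gamma^k\leq k$. By counting equations, every component of either has dimension exactly $k$. So $\Gamma^{k+1}$ is a complete intersection outside $\Sigma f$, it has no embedded components, and the definition of $\Lambda^k$ becomes a formula for a proper intersection of cycles:
\begin{equation}\label{cycles}
\Gamma^{k+1}\cdot V(\partial_{k+1}f)=\Gamma^k+\Lambda^k.
\end{equation}
Descending from $\Gamma^n$ to $\Gamma^0$, we see that $\Sigma f=\bigcup_k|\Lambda^k|$. In particular $\lambda^d>0$.

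\subsection{Polar ratios}
Assume that $\Gamma^1_{f,z}$ is a curve or is empty. The \emph{polar ratio} of a branch $\eta$ of it is $1+\ord_\eta\partial_1f/\ord_\eta z_1$, which is read as $1$ when $\ord_\eta z_1=\infty$. Let $\rho_{f,z}(0)$ be the largest polar ratio (or $1$ if there are no branches). Then $a>\rho_{f,z}(0)$ implies
\begin{equation}\label{ratio}
\ord_\eta\partial_1f<\ord_\eta z_1^{a-1}\quad\text{for every branch $\eta$ of }\Gamma^1_{f,z}.
\end{equation}

\section{Newton diagram and modified Newton numbers}\label{sect-nd}

Let $e_1,\ldots,e_n$ be the standard basis of $\rr^n$. For $I\subseteq\{1,\ldots,n\}$ and $Y\subseteq\rr^n$, put $\rr^I:=\spn\{e_i\,;\,i\in I\}$ and $Y^I:=Y\cap\rr^I$. In this section $h=\sum c_xz^x$ is a non-zero germ with $h(0)=0$.

\subsection{Newton diagram}
The \emph{Newton polyhedron} $\Gamma_+(h)$ is the convex hull of the orthants $x+\rr^n_+$ with $c_x\neq0$. Its compact faces make up the \emph{Newton diagram} $\Gamma(h)$, and the segments joining $0$ to $\Gamma(h)$ make up $\Gamma_-(h)$. Every face $\Delta$ of $\Gamma(h)$ has a \emph{supporting form}, by which we mean a linear form $v$ with positive coefficients such that $v\geq1$ on $\Gamma_+(h)$, with equality exactly on $\Delta$.

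The germ $h$ is \emph{non-degenerate} if none of the face functions $h_\Delta:=\sum_{x\in\Delta}c_xz^x$ has a critical point in $(\cc^*)^n$. It is \emph{convenient} if $\Gamma(h)$ meets all coordinate axes.

\subsection{The bound $m(h)$}
Choose a supporting form $v_F$ for each face $F$ of $\Gamma(h)$ that is maximal under inclusion. As in \cite[Section 3.2]{EOR}, let $m(h)$ be the largest of the intercepts $1/v_F(e_i)$. Any choice of the $v_F$ is allowed. Then $a>m(h)$ means that
\begin{equation}\label{bound}
v_F(ae_i)>1\quad\text{for all $F$ and all $i$.}
\end{equation}

\subsection{Newton number}
The \emph{Newton number} of a convenient germ $h$ is
\[
\nu(h):=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}\,|I|!\Vol_{|I|}(\Gamma_-(h)^I),
\]
where $I=\emptyset$ contributes $(-1)^n$. Kouchnirenko's theorem \cite[Th\'eor\`eme I]{K} states that the Milnor number of a convenient non-degenerate germ $h$ is finite and equal to $\nu(h)$. We use it in its logarithmic form
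\begin{equation}\label{kouch}
(\cc^n;z_1\partial_1h,\ldots,z_n\partial_nh)=n!\Vol_n(\Gamma_-(h)).
\end{equation}
Indeed, the restrictions of $h$ to the coordinate subspaces are again convenient and non-degenerate. The left side of \eqref{kouch} is the sum of their Milnor numbers, and the right side is the sum of their Newton numbers, the zero subspace counting $1$ in both.

\subsection{Modified Newton numbers}
Suppose that $\Gamma(h)$ meets the first $d$ axes. For each non-empty $I$, triangulate $\Gamma(h)^I$ without adding vertices, and let $\Xi_I$ be the set of $|I|$-dimensional simplices obtained by taking cones with apex $0$. This set may be empty, and no compatibility between different $I$ is required. Write $\Xi=\{\Xi_I\}$.

The \emph{type} of $S\in\Xi_I$ is the set of those $i\leq d$ for which $S$ has an edge on the $i$th axis. If $S$ has type $\{k\}$, its \emph{reduced simplex} $\widetilde S$ is obtained by moving its non-zero vertex on the $k$th axis to $e_k$.

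\begin{df}[{\cite[Definitions 3.1 and 3.2]{EOR}}]
The \emph{modified Newton numbers} of $h$ relative to $\{1,\ldots,d\}$ are
\begin{align*}
\nu_{\Xi,0}(h)&:=\sum_{I\neq\emptyset}(-1)^{n-|I|}|I|!\sum_{S\in\Xi_I\text{ of type }\emptyset}\Vol_{|I|}(S),\\
\widetilde\nu_{\Xi,k}(h)&:=\sum_{I\neq\emptyset}(-1)^{n-|I|}|I|!\sum_{S\in\Xi_I\text{ of type }\{k\}}\Vol_{|I|}(\widetilde S)\qquad(1\leq k\leq d).
\end{align*}
\end{df}

\section{Formulas for the L\^e numbers of a non-degenerate function}\label{sect-mt}

Given $f$ and integers $\alpha_1,\ldots,\alpha_q$ with $0\leq q\leq n$, put
\[
f_q:=f+z_1^{\alpha_1}+\cdots+z_q^{\alpha_q},\qquad
z^{(q)}:=(z_{q+1},\ldots,z_n,z_1,\ldots,z_q).
\]
We call the sequence $\alpha_1,\ldots,\alpha_q$ \emph{admissible} if
\begin{equation}\label{adm}
\alpha_p>\max\{2,\ \rho_{f_{p-1},z^{(p-1)}}(0),\ m(f_{p-1})\}\qquad(1\leq p\leq q).
\end{equation}
These are the bounds of \cite{EOR}. When the L\^e numbers of $f$ are defined, so are the polar ratios in \eqref{adm}, as the proof of Lemma \ref{lem-polar} will show.

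\begin{tw}[Eyral--Oleksik--R\'o\.zycki]\label{mt}
Let $f\colon(\cc^n,0)\to(\cc,0)$ be a non-degenerate germ with $d=\dim_0\Sigma f\geq1$ whose L\^e numbers in the coordinates $z$ are defined. Let $\alpha_1,\ldots,\alpha_d$ be any admissible sequence.
\begin{enumerate}
\item
The numbers $\nu_0(f_d):=\nu_{\Xi,0}(f_d)$ and $\widetilde\nu_k(f_d):=\widetilde\nu_{\Xi,k}(f_d)$, $1\leq k\leq d$, are the same for all $\Xi$.
\item
They determine the L\^e numbers of $f$ through
\begin{align*}
\lambda^0_{f,z}(0)&=(-1)^n+\nu_0(f_d)+\widetilde\nu_1(f_d),\\
\lambda^k_{f,z}(0)&=(-1)^{k-1}\big(\widetilde\nu_k(f_d)-\widetilde\nu_{k+1}(f_d)\big)\qquad(1\leq k<d),\\
\lambda^d_{f,z}(0)&=(-1)^{d-1}\widetilde\nu_d(f_d).
\end{align*}
\end{enumerate}
\end{tw}

\section{Corollary}\label{sect-cor}

The applications in \cite{EOR} to families of functions rest on the following statement. There, the equality of dimensions is proved separately with the criterion of \cite{BO}. Here it comes from the same identity $L=P$ as the theorem.

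\begin{wn}[{\cite[Corollary 5.1]{EOR}}]\label{cor}
Consider two non-degenerate germs with non-isolated singularities whose L\^e numbers in the coordinates $z$ are defined. If their Newton diagrams agree, then so do the dimensions of their critical loci and all their L\^e numbers.
\end{wn}

\section{Example}\label{sect-ex}

This example is not used in the proofs. It shows that admissible exponents can give combinatorially different diagrams. Let
\[
f=z_1^2z_2^2+z_2^3z_3+z_3^3z_4+z_4^4,
\]
and call its exponent vectors $A,B,C,D$, in this order. They are linearly independent, so $f$ is non-degenerate. The critical locus is the $z_1$-axis, and $f|_{z_1=0}$ has an isolated singularity.

\subsection{Calculation using the definition}
The curve $V(\partial_2f,\partial_3f,\partial_4f)$ consists of $27$ lines, counted with multiplicity. The $z_1$-axis accounts for $9$ of them, this being the Milnor number of the transversal singularity $z_2^2+z_3^3z_4+z_4^4$. On the other $18$, the function $\partial_1f$ has order $3$. Hence $\lambda^1=9$, $\lambda^0=54$ and $\rho_{f,z}(0)=4$.

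\subsection{Calculation using Theorem \ref{mt}}
As $m(f)=4$, every $\alpha_1\geq5$ is admissible. Put $E=\alpha_1e_1$. The faces $D$, $CD$, $BCD$, $ABCD$ give
\[
\nu_0(f_1)=-4+12-36+72=44.
\]
For $\alpha_1\geq6$, the faces $E$, $AE$, $DE$, $ADE$, $CDE$, $ACDE$ give
\[
\widetilde\nu_1(f_1)=-1+2+4-8-12+24=9.
\]
For $\alpha_1=5$, two more faces contribute: $ABCE$, whose supporting form has coefficients $\frac1{10}(2,3,1,7)$, and $ABE$. Their contributions are $2$ and $-2$. In both cases $\lambda^1=9$ and $\lambda^0=1+44+9=54$.

\section{Proof of Theorem \ref{mt}}\label{sect-proof}

For $t\in\qq^n$ with all $t_i>1$ and for $u\in(\cc^*)^n$, put
\[
g=g_{t,u}:=f+\sum_{i=1}^nu_iz_i^{t_i},\qquad\text{so that}\qquad
\partial_ig=\partial_if+u_it_iz_i^{t_i-1}.
\]
These are holomorphic functions of $w$, where $z_i=w_i^N$ and $N$ is the least common denominator of the $t_i$. For functions $h_i$ of $w$, we define $(X;h_1,\ldots,h_k)$ by pulling $X$ back to the $w$-space, intersecting there, and dividing by $N^n$. The map $w\mapsto z$ is finite and flat of degree $N^n$. Hence the numbers defined earlier are unchanged, and \eqref{cycles} remains true after pull-back. Set
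\[
\mu(g):=(\cc^n;\partial_1g,\ldots,\partial_ng),\qquad
L(t):=\sum_{k=0}^d\lambda^k\,(t_1-1)\cdots(t_k-1).
\]
We state three lemmas, deduce the theorem, and then prove the lemmas.

\begin{lem}\label{lem-polar}
\textup{(a)} For every $t$ there is a $u$ such that $\mu(g_{t,u})\leq L(t)$.

\textup{(b)} Every admissible sequence can be continued to one of length $n$, and $\mu(f_n)=L(\alpha)$ for every admissible $\alpha=(\alpha_1,\ldots,\alpha_n)$.
\end{lem}

Fix such a continuation $\alpha$ of the given $\alpha_1,\ldots,\alpha_d$. For a face $\Delta$ of $\Gamma(f_n)$, let
\[
\Delta^0:=\Delta\cap\Gamma_+(f),\qquad K(\Delta):=\{i\,;\,\alpha_ie_i\in\Delta\}.
\]
The next lemma says that $\Delta$ is an iterated pyramid over $\Delta^0$.

\begin{lem}\label{lem-faces}
\textup{(a)} For $0\leq q\leq n$, the faces of $\Gamma(f_q)$ are exactly the faces $\Delta$ of $\Gamma(f_n)$ with $K(\Delta)\subseteq\{1,\ldots,q\}$.

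\textup{(b)} Each face $\Delta$ of $\Gamma(f_n)$ is the convex hull of $\Delta^0$ and the points $\alpha_ie_i$, $i\in K(\Delta)$. These points are linearly independent modulo $\spn\Delta^0$.
\end{lem}

Let $\widehat\Delta$ be the convex hull of $\Delta$ and $0$. Define
\[
P(t):=(-1)^n+\sum_{I\neq\emptyset}(-1)^{n-|I|}|I|!\sum_{\Delta}\Vol_{|I|}(\widehat\Delta)\prod_{i\in K(\Delta)}\frac{t_i}{\alpha_i},
\]
where $\Delta$ runs over the $(|I|-1)$-dimensional faces of $\Gamma(f_n)$ lying in $\rr^I$.

\begin{lem}\label{lem-newton}
If $t\in\qq^n$ is close enough to $\alpha$, then $\mu(g_{t,u})=P(t)$ for all $u$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{mt}]
By Lemmas \ref{lem-polar} and \ref{lem-newton}, the polynomial $L-P$ vanishes at $\alpha$ and is non-negative at all nearby rational points, hence on a neighbourhood of $\alpha$ in $\rr^n$. It has degree at most one in each variable, so it is harmonic. The minimum principle gives
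\begin{equation}\label{identity}
L=P.
\end{equation}

It remains to read off coefficients. That of $t_1\cdots t_d$ is $\lambda^d>0$, so some face has $K(\Delta)=\{1,\ldots,d\}$. By Lemma \ref{lem-faces}(a) it is a face of $\Gamma(f_d)$. Thus, for $i\leq d$, the point where $\Gamma(f_d)$ meets the $i$th axis is $\alpha_ie_i$.

Now take any $\Xi$ for $f_d$. A convex subset of a Newton diagram lies in a single face. So the simplices of $\Xi_I$ subdivide the $|I|$-dimensional sets $\widehat\Delta\subseteq\rr^I$, where $\Delta$ is a face of $\Gamma(f_d)$, that is, a face of $\Gamma(f_n)$ with $K(\Delta)\subseteq\{1,\ldots,d\}$. If $S\in\Xi_I$ lies in $\widehat\Delta$, its non-zero vertices are vertices of $\Delta$ and span $\rr^I$. By Lemma \ref{lem-faces}(b), they include every $\alpha_ie_i$ with $i\in K(\Delta)$. Hence $S$ has type $K(\Delta)$. Reducing a simplex of type $\{k\}$ divides its volume by $\alpha_k$.

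Therefore the constant term of $P$ is $(-1)^n+\nu_{\Xi,0}(f_d)$, and for $k\leq d$ the coefficient of the monomial $t_k$ is $\widetilde\nu_{\Xi,k}(f_d)$. By \eqref{identity},
\[
(-1)^n+\nu_{\Xi,0}(f_d)=\sum_{j=0}^d(-1)^j\lambda^j,\qquad
\widetilde\nu_{\Xi,k}(f_d)=\sum_{j=k}^d(-1)^{j-1}\lambda^j.
\]
The right sides do not involve $\Xi$, which proves (1). Solving for the $\lambda^j$ gives~(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-polar}]
Put $a_k:=(\Gamma^k;\partial_1g,\ldots,\partial_kg)$, which involves only the $t_i$ and $u_i$ with $i\leq k$. We have $a_0=0$ and $a_n=\mu(g)$. Since all $\partial_if$ vanish on $|\Lambda^k|$,
\[
(\Lambda^k;\partial_1g,\ldots,\partial_kg)=(\Lambda^k;z_1^{t_1-1},\ldots,z_k^{t_k-1})=\lambda^k(t_1-1)\cdots(t_k-1).
\]
Suppose inductively that the intersection defining $a_k$ is contained in $\{0\}$. By \eqref{cycles}, the functions $\partial_1g,\ldots,\partial_kg,\partial_{k+1}f$ then have no common zero on $\Gamma^{k+1}\setminus\{0\}$. So $C:=\Gamma^{k+1}\cdot V(\partial_1g)\cdots V(\partial_kg)$ is an effective $1$-cycle in the $w$-space, possibly zero, say $C=\sum m_\eta[\eta]$. Moreover,
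\begin{align*}
N^{-n}\sum m_\eta\ord_\eta\partial_{k+1}f&=a_k+\lambda^k(t_1-1)\cdots(t_k-1),\\
N^{-n}\sum m_\eta\ord_\eta\partial_{k+1}g&=a_{k+1},
\end{align*}
the second formula holding as soon as the orders in it are finite.

(a) On a branch $\eta$, adding $u_{k+1}t_{k+1}z_{k+1}^{t_{k+1}-1}$ to $\partial_{k+1}f$ raises the order only if the leading terms cancel. This happens for at most one value of $u_{k+1}$. Choosing $u_{k+1}$ outside a finite set, we get
\begin{equation}\label{step}
a_{k+1}\leq a_k+\lambda^k(t_1-1)\cdots(t_k-1).
\end{equation}
Summing over $k$ gives $\mu(g)\leq L(t)$.

(b) Run the same induction with $t_i=\alpha_i$, $u_i=1$ and $N=1$. We have $\partial_if_k=\partial_ig$ for $i\leq k$ and $\partial_if_k=\partial_if$ for $i>k$. Hence
\[
|C|\setminus\{0\}=\{\partial_if_k=0\text{ for all }i\neq k+1,\ \ \partial_{k+1}f_k\neq0\}.
\]
This says that $|C|$ is the support of $\Gamma^1_{f_k,z^{(k)}}$. In particular $\rho_{f_k,z^{(k)}}(0)$ is defined, so an admissible $\alpha_{k+1}$ exists. For any such $\alpha_{k+1}$, inequality \eqref{ratio} applied to $f_k$ shows that $\partial_{k+1}g$ and $\partial_{k+1}f$ have the same order on every $\eta$. So \eqref{step} is an equality for every $k$.
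\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-faces}]
(a) By \eqref{bound}, $v_F(\alpha_pe_p)>1$ for every maximal face $F$ of $\Gamma(f_{p-1})$. Thus $\alpha_pe_p\notin\Gamma(f_{p-1})$, and adding $z_p^{\alpha_p}$ cancels no vertex. So $\Gamma_+(f_p)$ is the convex hull of $\Gamma_+(f_{p-1})$ and $\alpha_pe_p+\rr^n_+$, and $v_F$ still supports $F$ in it. It follows that every face of $\Gamma(f_{p-1})$ is a face of $\Gamma(f_p)$ missing $\alpha_pe_p$. Conversely, a face of $\Gamma(f_p)$ missing this point is a face of $\Gamma(f_{p-1})$, with the same supporting form. Apply this for $p=n,\ldots,q+1$.

(b) The first assertion follows from the description of $\Gamma_+(f_p)$ just given. Let $v$ support $\Delta$, and let $p\in K(\Delta)$. The set $\Delta\cap\Gamma_+(f_{p-1})$ contains $\Delta^0$ and the points $\alpha_ie_i$ with $i\in K(\Delta)$, $i<p$. So it suffices to show that $\alpha_pe_p$ is not in its linear span. If the set is non-empty, it is a face of $\Gamma(f_{p-1})$ and lies in some maximal face $F$. The linear form $v_F-v$ then vanishes on it and is positive at $\alpha_pe_p$.
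\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-newton}]
We define $\Gamma_+(g)$, $\Gamma(g)$, $\Gamma_-(g)$ and $\nu(g)$ from the rational exponents of $g$, as in Section \ref{sect-nd}. For $t$ near $\alpha$, no $t_ie_i$ lies on $\Gamma(f)$, by Lemma \ref{lem-faces}(a) with $q=0$. So $\Gamma_+(g)$ is the convex hull of $\Gamma_+(f)$ and the orthants $t_ie_i+\rr^n_+$. In particular $g$ and $f_n$ are convenient.

\emph{Faces.} Let $\Delta$ be a face of $\Gamma(f_n)$ with supporting form $v$, and write $K=K(\Delta)$. By Lemma \ref{lem-faces}(b), there are linear forms $\ell_i$, $i\in K$, that vanish on $\Delta^0$ and satisfy $\ell_i(e_j)=\delta_{ij}$ for $j\in K$. The form
\[
v+\sum_{i\in K}\Big(\frac1{t_i}-\frac1{\alpha_i}\Big)\ell_i
\]
equals $1$ on the convex hull $\Delta_t$ of $\Delta^0$ and the points $t_ie_i$, $i\in K$. For $t$ near $\alpha$, it has positive coefficients, and it exceeds $1$ at the finitely many remaining vertices of $\Gamma(f)$ and points $t_je_j$. So $\Delta_t$ is a face of $\Gamma(g)$. The cones $\rr_+\Delta_t=\rr_+\Delta$ already form a subdivision of $\rr^n_+$, so $\Gamma(g)$ has no other faces.

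The linear automorphism of $\spn\Delta$ that fixes $\Delta^0$ and multiplies $e_i$ by $t_i/\alpha_i$ for $i\in K$ takes $\Delta$ to $\Delta_t$. Its determinant is $\prod_{i\in K}t_i/\alpha_i$. Hence $\nu(g)=P(t)$.

\emph{Non-degeneracy.} The face function of $g$ on $\Delta_t$ is $f_{\Delta^0}+\sum_{i\in K}u_iz_i^{t_i}$. If $K=\emptyset$, this is a face function of $f$. If $i\in K$, the vector field $\sum_j\ell_i(e_j)z_j\partial_j$ sends it to $u_it_iz_i^{t_i}$, which has no zero on the torus. Therefore $G(w):=g(w_1^N,\ldots,w_n^N)$ is convenient and non-degenerate.

\emph{Milnor number.} We have $w_i\,\partial G/\partial w_i=Nz_i\partial_ig$ and $\Gamma_-(G)=N\Gamma_-(g)$. Applying \eqref{kouch} to the restriction of $G$ to $\{w_i=0,\ i\notin I\}$, we obtain
\begin{align*}
\big(\cc^n;(z_i\partial_ig)_{i\in I},(z_i)_{i\notin I}\big)
&=N^{-n}\,N^{n-|I|}\,|I|!\Vol_{|I|}(N\Gamma_-(g)^I)\\
&=|I|!\Vol_{|I|}(\Gamma_-(g)^I).
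\end{align*}
Write the divisor of each $\partial_ig$ as that of $z_i\partial_ig$ minus that of $z_i$, and expand. This gives $\mu(g)=\nu(g)=P(t)$.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sect-pcor}

Choose $\alpha_1,\ldots,\alpha_n$ successively so that the sequence is admissible for both germs. The polynomial $P$ depends only on $\alpha$ and the Newton diagram. By \eqref{identity}, the two germs therefore have the same polynomial $L$. The degree of $L$ is the dimension of the critical locus, and its coefficients with respect to the linearly independent products $(t_1-1)\cdots(t_k-1)$ are the L\^e numbers.\qed

\end{document}
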